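\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}


\def\tb{\qopname\relax o{tb}}
\def\slk{\qopname\relax o{sl}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\numberwithin{equation}{section}

\title{Rectangular diagrams of surfaces: isotopies without flypes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dynnikov and Prasolov showed that any isotopy between surfaces given by rectangular diagrams splits into basic moves, and that one of the two types of flypes is not needed for surfaces that are isotopic through convex ones. We prove, for closed surfaces without spherical components, that if each type of flypes can be avoided separately, then both can be avoided at once. In that case the diagrams simplify monotonically to a common one.
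\end{abstract}

\maketitle

\section{Introduction}

All surfaces in this paper lie in~$\mathbb S^3$. Homeomorphisms of~$\mathbb S^3$ are piecewise smooth and preserve the orientation. As in~\cite{moves}, a \emph{morphism} from a surface~$F$ to a surface~$F'$ is an isotopy class of homeomorphisms $(\mathbb S^3,F)\to(\mathbb S^3,F')$. The class of~$g$ is denoted by~$[g]$.

Rectangular diagrams of surfaces were introduced by Dynnikov and Prasolov in~\cite{repr}. Their Reidemeister type theorem~\cite[Theorem~2.1]{moves} says that every morphism between surfaces given by such diagrams is a composition of basic moves. For closed surfaces the basic moves are wrinkle moves, exchange moves, and flypes of two types, I and~II. The theorem does not say which moves are needed, or how large the intermediate diagrams have to be.

The best refinement known to us uses contact topology. A surface given by a rectangular diagram is convex, in the sense of Giroux~\cite{giroux}, both for the standard contact structure~$\xi_+$ and for its mirror image~$\xi_-$. It was announced in~\cite[Theorem~3.1]{dist} and proved in~\cite{convex} that type~II moves can be avoided if the two surfaces are isotopic through $\xi_+$-convex surfaces, and type~I moves can be avoided if they are isotopic through $\xi_-$-convex ones. When both isotopies exist, this gives two unrelated sequences of moves, each of which may use the flypes that the other avoids.

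Our main result, Theorem~\ref{main-theo}, settles this remaining case for closed surfaces without spherical components. If the two isotopies induce the same morphism, then that morphism has a decomposition with no flypes at all, and the condition is also necessary. Moreover, the decomposition can be chosen so that the number of rectangles first decreases and then increases. It follows that the middle diagram in a decomposition of an arbitrary morphism into a type~I part and a type~II part is essentially unique.

The analogous uniqueness theorem for links is due to Dynnikov and Shastin~\cite{shastin} and Dynnikov and Prasolov~\cite[Theorem~1.2]{alg}. It does not apply directly to surfaces, because exchange moves of a link drawn on a surface can drive the link through the tiles of the surface. From~\cite{shastin} we take the idea of adding an auxiliary object that makes a diagram rigid. Our object is the pair of axes of~$\mathbb S^3$, threaded through the surface. To straighten it we prove a version of the generalized Jones conjecture relative to a surface, following the ideas of the proofs of that conjecture in~\cite{bypasses} and~\cite{lm}.

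The strongest statement to hope for is the full analogue of~\cite[Theorem~1.2]{alg}. It would cover all compact surfaces, and would also say that the moves can be sorted by type without increasing the number of moves of either type. We do not prove this last assertion, and we do not treat boundary or spherical components.

Section~\ref{prelim-sec} contains the definitions and the statement of the main result. The tools are developed in Sections~\ref{contr-sec}--\ref{shrink-sec}, and the proof is completed in Section~\ref{proof-sec}.

\section{Preliminaries. Convexity and the main result}\label{prelim-sec}

We view~$\mathbb S^3$ as the join of two circles, with the coordinates $(\theta,\varphi)\in\mathbb T^2$ and $\tau\in[0;1]$ of~\cite{moves}. The \emph{axes} $C_0=\{\tau=0\}$ and $C_1=\{\tau=1\}$ are parametrized and oriented by~$\varphi$ and~$\theta$, respectively. The discs $\theta=\mathrm{const}$ are called \emph{pages}. The words `above' and `below' refer to~$\tau$, and $[x;y]$ is the positively oriented arc of a circle from~$x$ to~$y$.

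A point $v\in\mathbb T^2$ defines an \emph{edge} $\widehat v=\{v\}\times[0;1]$ joining the axes. We call the ends of edges \emph{nodes}. Nodes on~$C_1$ correspond to meridians of~$\mathbb T^2$, and nodes on~$C_0$ to longitudes. Meridians and longitudes are also called \emph{levels}. For a finite set~$Y\subset\mathbb T^2$ we put $\widehat Y=\bigcup_{v\in Y}\widehat v$. A link of this form is called \emph{rectangular}, and the points of~$Y$ are its \emph{vertices}.

Two rectangles $[\theta_1;\theta_2]\times[\varphi_1;\varphi_2]$ are \emph{compatible} if their intersection is empty, consists of common vertices, or is a rectangle containing no vertex of either of them. A \emph{closed diagram} is a finite set~$\Pi$ of pairwise compatible rectangles in which every vertex belongs to two rectangles. With a rectangle~$r$ one associates a \emph{tile}~$\widehat r$, see~\cite{repr}. It is a disc bounded by the four edges over the vertices of~$r$. Its interior is the graph of a function~$\tau$ on the interior of~$r$ that tends to~$0$ at the horizontal sides and to~$1$ at the vertical ones. Thus the nodes of~$\widehat r$ correspond to the sides of~$r$. The tiles of a closed diagram form a closed $C^1$-surface~$\widehat\Pi$. The number of tiles at a node is even, and we call~$\Pi$ \emph{reduced} if it is never equal to two.

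We recall the vertical moves from~\cite{moves}. The horizontal ones are obtained by interchanging~$\theta$ and~$\varphi$. Let
\begin{equation}\label{pair-eq}
r_1=[\theta_1;\theta_2]\times[\varphi_1;\varphi_2],\qquad
r_2=[\theta_2;\theta_3]\times[\varphi_2;\varphi_1],\qquad\theta_2\in(\theta_1;\theta_3).
\end{equation}

Suppose that $r_1,r_2$ contain no vertices of~$\Pi$, and their own vertices lie in no rectangle of~$\Pi$. Then an \emph{exchange move} interchanges the blocks of meridians lying in $(\theta_1;\theta_2)$ and in $(\theta_2;\theta_3)$. It makes sense for any compatible family of rectangles together with a finite set of points outside $r_1\cup r_2$. It is induced by an isotopy that is fixed on~$C_0$ and takes tiles to tiles and edges to edges. In particular, it does not change which points lie in which rectangles.

If $r_1,r_2\in\Pi$, and~$\theta_2$ is the only meridian of~$\Pi$ in $(\theta_1;\theta_3)$, then a \emph{wrinkle reduction} deletes $r_1,r_2$ and merges~$\theta_1$ with~$\theta_3$. Its inverse is a \emph{wrinkle creation}. A \emph{bubble creation} replaces a rectangle $[\theta_1;\theta_2]\times[\varphi_1;\varphi_2]$ by the three rectangles
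\begin{equation}\label{bubble-eq}
[\theta_1;\theta_3]\times[\varphi_1;\varphi_2],\qquad[\theta_3;\theta_4]\times[\varphi_2;\varphi_1],\qquad[\theta_4;\theta_2]\times[\varphi_1;\varphi_2],
\end{equation}
where $[\theta_3;\theta_4]\subset(\theta_1;\theta_2)$ contains no meridian of~$\Pi$. A \emph{rescaling} reparametrizes the two circles. It is a composition of wrinkle moves~\cite[proof of Lemma~5.1]{moves}. All that we need to know about flypes is contained in Proposition~\ref{known-prop}.

Put $\xi_\pm=\ker\alpha_\pm$, where $\alpha_\pm=\cos^2(\pi\tau/2)\,d\varphi\pm\sin^2(\pi\tau/2)\,d\theta$. A closed surface is \emph{$\xi_\pm$-convex} if some $\xi_\pm$-contact vector field~$w$ is transverse to it. Its \emph{dividing set} is given by $\alpha_\pm(w)=0$. This set is transverse to~$\xi_\pm$, and we orient it by $\alpha_\pm>0$. A \emph{$\xi_\pm$-convex isotopy} of~$F$ is an ambient isotopy~$g_t$, $g_0=\mathrm{id}$, such that the surfaces~$g_t(F)$ form a $C^1$-continuous family of $\xi_\pm$-convex surfaces. We choose the transverse fields continuously, and choose~$g_t$ so that it carries the dividing sets along. A morphism is \emph{$\xi_\pm$-convex} if it is represented by the end~$g_1$ of such an isotopy.

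\begin{prop}[\cite{repr}, {\cite[Sections~2, 3, and Appendix~B]{dist}}]\label{known-prop}
\emph{(i)} The surface~$\widehat\Pi$ is convex for both~$\xi_+$ and~$\xi_-$, and is tangent to both at its nodes. It has dividing sets~$\delta_+$ and~$\delta_-$ that meet every tile in one arc each, the two arcs crossing once. The arc of~$\delta_+$ runs from the edge over the bottom left vertex to the opposite edge, and the arc of~$\delta_-$ runs from the edge over the bottom right vertex to the opposite edge.

\emph{(ii)} The morphisms of wrinkle moves and exchange moves are convex for both structures. Those of type~I flypes are $\xi_+$-convex, and those of type~II flypes are $\xi_-$-convex.
\end{prop}

\begin{theo}\label{main-theo}
Let~$\Pi$ and~$\Pi'$ be closed diagrams of surfaces without spherical components, and let~$\chi$ be a morphism from~$\widehat\Pi$ to~$\widehat\Pi'$. The following conditions are equivalent.
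\begin{enumerate}
\item[(i)] The morphism~$\chi$ is both $\xi_+$-convex and $\xi_-$-convex.
\item[(ii)] It has a decomposition into basic moves without type~II flypes, and a decomposition without type~I flypes.
\item[(iii)] It has a decomposition into basic moves without flypes.
\end{enumerate}
If they hold, then~$\chi$ has a decomposition
$$\Pi\mapsto\ldots\mapsto\Pi_*\mapsto\ldots\mapsto\Pi_*'\mapsto\ldots\mapsto\Pi'$$
with~$\Pi_*$ and~$\Pi'_*$ reduced, in which, apart from exchange moves and rescalings, the first part contains only wrinkle reductions, the second part contains nothing, and the third part contains only wrinkle creations.
\end{theo}

The implication (iii)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(i) follows from Proposition~\ref{known-prop}. We have to deduce the last assertion from~(i). The surfaces in the two corollaries below are again closed and have no spherical components.

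\begin{coro}\label{unique-coro}
Suppose that a morphism is factored in two ways as a $\xi_+$-convex morphism followed by a $\xi_-$-convex one, with middle diagrams~$\Sigma$ and~$\Sigma'$. Then the resulting morphism $\widehat\Sigma\to\widehat\Sigma'$ has a decomposition without flypes. If~$\Sigma$ and~$\Sigma'$ are reduced, it is a composition of exchange moves and rescalings.
\end{coro}

Indeed, $\chi_-\chi_+=\chi_-'\chi_+'$ implies that $\chi_+'\chi_+^{-1}=(\chi_-')^{-1}\chi_-$ is convex for both structures. The existence of such factorizations is the independence property of~\cite{dist}, which we do not use.

\begin{coro}
There is an algorithm that decides whether two given diagrams admit a morphism that is convex for both~$\xi_+$ and~$\xi_-$.
\end{coro}

Indeed, by Theorem~\ref{main-theo} it suffices to search through the diagrams that have no more rectangles than the larger of the two. Up to rescaling, there are finitely many of them.

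We will use some standard facts about rectangular knots. Let~$K$ be an oriented rectangular knot. If~$K$ arrives at a node on~$C_1$ along $\widehat{(\theta,\varphi')}$ and leaves along $\widehat{(\theta,\varphi'')}$, we call $[\varphi';\varphi'']$ the \emph{span} of this node. The spans cover the circle a certain number $n_0(K)\geqslant1$ of times. The number~$n_1(K)$ is defined symmetrically.

For an oriented $\xi_\pm$-Legendrian knot~$K$, let $\slk^i_\pm(K)$ be the self-linking number of its transverse push-off that crosses~$\xi_\pm$ in the same direction as~$C_i$ does. Here~$\mathbb S^3$ is oriented by the contact structure in question, so each axis has self-linking number~$-1$ for both structures.

\begin{prop}[see \cite{ngth,bypasses,repr}]\label{knots-prop}
A rectangular knot~$K$ is Legendrian for both structures, and the following holds.
\begin{enumerate}
\item[(i)] We have $\slk^i_+(K)+\slk^i_-(K)=-2n_i(K)$ for $i=0,1$.
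\item[(ii)] Exchange moves of~$K$ preserve both Legendrian types. A type~I stabilization preserves the $\xi_+$-type and is a Legendrian stabilization for~$\xi_-$, of either sign at our choice. For type~II the roles of the structures are reversed.
\item[(iii)] Up to sign, $\tb_-(K)$ is the linking number of~$K$ with its shift by the vector $(\varepsilon,-\varepsilon)$ in~$\mathbb T^2$.
\end{enumerate}
\end{prop}

Part~(i) is Bennequin's formula for the $n_i(K)$-strand closed braid obtained by rounding the corners of~$K$, since this braid is a transverse push-off for both structures. We note three consequences. A destabilization decreases none of the numbers~$\slk^i_\pm$. For a given~$i$, there is a stabilization of each type that preserves both~$\slk^i_+$ and~$\slk^i_-$. Finally, all four numbers are determined by $n_0$, $n_1$, and~$\tb_-$, because $\slk^0_+=\slk^1_+$ and $\slk^0_-+\slk^1_-=2\tb_-$.

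\section{Contracting a wrinkle}\label{contr-sec}

The following operation is the usual removal of a vertex of valence two, see~\cite{dyn06,dist}. We record its effect on the objects nearby.

\begin{defi}
Let~$\mathscr R$ be a finite family of pairwise compatible rectangles, and let~$V$ be a finite set containing their vertices. A \emph{wrinkle} is a pair $r_1,r_2\in\mathscr R$ of the form~\eqref{pair-eq} that contains no points of~$V$ other than its six vertices. To \emph{contract} it, we move the meridians lying in $(\theta_1;\theta_2)$ to the right of~$\theta_3$, and those lying in $(\theta_2;\theta_3)$ to the left of~$\theta_1$. Then we delete $r_1$, $r_2$, and the meridian~$\theta_2$, and merge~$\theta_1$ with~$\theta_3$. Horizontal wrinkles are treated symmetrically.
\end{defi}

\begin{lemm}\label{contr-lem}
The reordering of the meridians in a contraction is a composition of two exchange moves.
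\end{lemm}

\begin{proof}
For small~$\varepsilon>0$ consider the rectangles
$$[\theta_1+\varepsilon;\theta_2-\varepsilon]\times[\varphi_1-\varepsilon;\varphi_2+\varepsilon],\qquad
[\theta_2-\varepsilon;\theta_3+\varepsilon]\times[\varphi_2+\varepsilon;\varphi_1-\varepsilon].$$
They contain no points of~$V$. Each of their vertices is close to a vertex of~$r_1$ or~$r_2$, and lies in a quadrant adjacent to the one occupied by that rectangle. By compatibility it lies in no rectangle of~$\mathscr R$. The corresponding exchange move takes the first block of meridians to the right of~$\theta_3$. The second block is moved symmetrically.
\end{proof}

Thus a closed subdiagram of~$\mathscr R$ that contains the wrinkle undergoes exchange moves and a wrinkle reduction, up to rescaling. A closed subdiagram that shares no level with the wrinkle undergoes only exchange moves. A rectangular knot with vertices in~$V$ keeps both Legendrian types if it avoids the node~$\theta_2$ and at least one of the nodes $\theta_1,\theta_3$.

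A node with exactly two tiles defines a wrinkle, unless the two tiles form a sphere. So every closed diagram without spherical components can be made reduced by contractions.

\section{Transporting the axes}\label{axes-sec}

In this section $\Pi$ and~$\Pi'$ are reduced, $F=\widehat\Pi$ and $F'=\widehat\Pi'$ have no spherical components, and $\chi:F\to F'$ is convex for both structures. A homeomorphism $F\to F'$ \emph{respects the tilings} if it takes tiles to tiles, and takes the nodes corresponding to the left, right, bottom, and top sides of a rectangle to the nodes with the same names.

\begin{lemm}\label{align-lem}
There are $\xi_\pm$-convex isotopies~$g^\pm_t$ from~$F$ to~$F'$ such that~$g^+_1$ and~$g^-_1$ represent~$\chi$, agree on~$F$, are isotopic relative to~$F$, and respect the tilings.
\end{lemm}

\begin{proof}
Start with any two convex isotopies representing~$\chi$, and put $h_\pm=g^\pm_1|_F$. Then~$h_\pm$ takes~$\delta_\pm$ to the dividing set~$\delta'_\pm$ of~$F'$, preserving orientations. An isotopy from~$g_1^+$ to~$g_1^-$ gives a path from~$h_+$ to~$h_-$. We work on one component of~$F$ at a time, and lift this path to the universal covers. Its ends $\widetilde h_+,\widetilde h_-$ are a bounded distance apart.

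The components of $F\setminus(\delta_+\cup\delta_-)$ are discs around the nodes, and none of them is a bigon. Every curve of either set meets the other set. By the innermost bigon argument, the curves lift to lines, any two lines meet at most once, and no curve of~$\delta_+$ is parallel to a curve of~$\delta_-$. The same holds in~$F'$. So whether a line~$l$ over~$\delta_+$ crosses a line~$m$ over~$\delta_-$, and with which sign, depends only on their behaviour at infinity. Hence~$l$ crosses~$m$ if and only if $\widetilde h_+(l)$ crosses $\widetilde h_-(m)$.

The order of the crossings along a line is determined by how the lines of the other family separate one another, so it is preserved too. We get an equivariant isomorphism of the two grids of lines. It extends to an equivariant homeomorphism~$\widetilde h$, which covers a homeomorphism~$h$ taking the oriented sets~$\delta_\pm$ to~$\delta'_\pm$. The tilings are dual to the grids, so by Proposition~\ref{known-prop}(i) we may assume that~$h$ respects them.

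The maps~$\widetilde h$ and~$\widetilde h_\pm$ act in the same way on the set of lines over~$\delta_\pm$. By the standard isotopy theorems for curves~\cite{epstein}, there is a path from~$h_\pm$ to~$h$, through homeomorphisms taking~$\delta_\pm$ to~$\delta_\pm'$, which lifts to a path from~$\widetilde h_\pm$ to~$\widetilde h$. Append an ambient extension of this path to~$g^\pm_t$.

Now $g_1^+$ and~$g_1^-$ both restrict to~$h$. They are joined by a path whose restriction to~$F$ is a loop, and this loop lifts to a loop. It is therefore contractible, because the identity component of the diffeomorphism group of a closed surface of positive genus is contractible or, for the torus, retracts to the translations~\cite{ee}. By isotopy extension the restriction can be made constant.
\end{proof}

\begin{lemm}\label{transport-lem}
Let $\xi=\ker\alpha$ be one of the structures~$\xi_\pm$, let~$g_t$ be a $\xi$-convex isotopy, and put $F_t=g_t(F)$. Let~$T$ be a link transverse to~$\xi$ that meets~$F$ in a finite set~$X$. Suppose that~$F_0$ and~$F_1$ are tangent to~$\xi$ at the points of~$X$ and~$g_1(X)$, respectively. Then there is an isotopy~$T_t$ of~$T$ through links transverse to~$\xi$ and to~$F_t$ such that $T_t\cap F_t=g_t(X)$. At the points of~$g_1(X)$, the link~$T_1$ may be given any germs transverse to~$\xi$.
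\end{lemm}

\begin{proof}
Let~$w_t$ be the transverse contact fields. The set~$X$ misses the dividing set, so $\alpha(w_t)\ne0$ on~$g_t(X)$. Call a transverse link \emph{adapted} at time~$t$ if it meets~$F_t$ exactly in~$g_t(X)$, and at each of these points has a tangent vector~$u$ that points to the same side of~$F_t$ as~$w_t$ and satisfies $\alpha(u)\alpha(w_t)>0$. The link~$T$ is adapted at time~$0$. The condition on~$u$ is open and convex, so the germs of an adapted link can be replaced by any other such germs by a small isotopy. This gives the last assertion. It also lets us assume that an adapted link follows trajectories of~$w_t$ near~$F_t$.

Choose $c>0$ such that, for all~$t$, the flow of~$w_t$ embeds a slab $F_t\times[-2c;2c]$. For each component~$U$ of $\mathbb S^3\setminus F_t$, take a contact field that equals~$\pm w_t$ on the slab around each component of~$\partial U$, with the sign chosen so that it points into~$U$. Apply its flow to the part of the link in~$U$, and fill the gaps with trajectories of~$w_t$. After time~$c$ the link meets $F_t\times[-c;c]$ in trajectories only.

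For~$t'$ close to~$t$, the surface~$F_{t'}$ is a graph in $F_t\times(-c/2;c/2)$. A $C^1$-small bending of our segments makes them follow, in this thinner slab, the trajectories through~$g_{t'}(X)$. The resulting link is adapted at time~$t'$. The admissible size of $|t'-t|$ does not depend on the link, so finitely many steps suffice.
\end{proof}

Each node of~$F'$ lies in at least four tiles, and each tile has four nodes. By Hall's marriage theorem there is an injective map $x\mapsto r(x)$ that assigns to every node a rectangle whose tile contains it. We fix this map, and keep it when exchange moves are applied. Let~$O_x$ be the union of~$\{x\}$ and the interior of~$\widehat{r(x)}$. These sets are contractible and pairwise disjoint.

\begin{defi}
A \emph{threading} is an oriented link $B=B_0\cup B_1$ that crosses the surface transversally in one point of each~$O_x$ and meets it nowhere else, where this point lies on~$B_i$ if $x\in C_i$. Isotopies of threadings are taken through threadings.

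A \emph{tail} at a node $x\in C_0$ is an oriented path of two edges whose vertices share a meridian. One of the two vertices lies in no rectangle, and the other lies in~$r(x)$ only. The latter comes second if~$x$ is the bottom side of~$r(x)$, and first if~$x$ is the top side. Tails at nodes on~$C_1$ are defined symmetrically. A threading is \emph{rectangular} if it is a rectangular link that shares no level with the diagram and contains a tail at every node.
\end{defi}

Note that the span of the middle node of a tail at~$x$ contains~$x$, and that exchange moves take tails to tails.

\begin{prop}\label{thread-prop}
There are a homeomorphism $g\in\chi$ respecting the tilings and threadings $L^+,L^-$ of~$F'$ with the following properties:
\begin{enumerate}
\item $L^\pm$ is $\xi_\pm$-Legendrian, and $\slk^i_\pm(L_i^\pm)=-1$ for $i=0,1$;
\item $L^+$ and~$L^-$ contain a common tail at every node, and are isotopic relative to~$F'$ and the tails;
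\item $L^+$ is isotopic to the threading $g(C_0\cup C_1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{transport-lem} to $C_0\cup C_1$ and the isotopies of Lemma~\ref{align-lem}. We get $\xi_\pm$-transverse links~$H^\pm$ whose components have self-linking number~$-1$, and which coincide with the axes near the nodes of~$F'$. The orientations agree as well, since the sign of~$\alpha_\pm$ on each component is preserved. The link~$H^\pm$ is isotopic to $g^\pm_1(C_0\cup C_1)$ relative to~$F'$. So~$H^+$ and~$H^-$ are isotopic relative to~$F'$, and we can make this isotopy stationary in a neighbourhood~$N$ of~$F'$. Put $g=g_1^+$.

For a node $x\in C_0$, choose a meridian~$\theta$ at a small distance~$\eta$ to the right of the left side of~$r(x)$, and take $\varepsilon\ll\eta$. The points $(\theta,x-\varepsilon)$ and $(\theta,x+\varepsilon)$ define a tail. Together with the segment $[x-\varepsilon;x+\varepsilon]$ of~$C_0$, it bounds a thin triangle that lies in a page and in~$N$. Do the same for the nodes on~$C_1$. With slightly different values of~$\eta$ for different nodes, the triangles are disjoint. After a small perturbation inside~$N$, the same for~$H^+$ and~$H^-$, the links meet the triangles only along their bases.

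Replace every base by the tail. On a page we have $\alpha_\pm=\cos^2(\pi\tau/2)\,d\varphi$, so the triangle provides a transverse isotopy from the base to a transverse push-off of the tail, for both structures. The triangles based on~$C_1$ are symmetric. Finally, replace each remaining arc of~$H^\pm$ by a $C^0$-close $\xi_\pm$-Legendrian arc with the same ends that has it as a transverse push-off.
\end{proof}

\section{Rectangular arcs and discs in the complement of a surface}\label{arcs-sec}

The point of the next lemma is that the diagram of the surface is not changed.

\begin{lemm}\label{slide-lem}
Let~$\Pi$ be a closed diagram. Let $Y\subset\mathbb T^2$ be a finite set that shares no level with~$\Pi$ and has at most one point in each rectangle of~$\Pi$. Let~$\Lambda$ be a system of disjoint $\xi$-Legendrian arcs, $\xi\in\{\xi_+,\xi_-\}$, that end at nodes of~$\widehat Y$ and otherwise miss $\widehat\Pi\cup\widehat Y$. Then~$\Lambda$ is isotopic, relative to $\widehat\Pi\cup\widehat Y$, to a union of edges. The isotopy can be chosen so that any Legendrian knot formed by arcs of~$\Lambda$ and edges of~$\widehat Y$ keeps its numbers $\slk^0$ and~$\slk^1$ for~$\xi$.
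\end{lemm}

\begin{proof}
We may assume that~$\Lambda$ meets the axes only at its ends, that it follows edges near the ends, and that its projection to~$\mathbb T^2$ is a generic front. Approximate~$\Lambda$ by a \emph{staircase}. This is a curve made of \emph{horizontal} and \emph{vertical} pieces, which project to segments of new longitudes and meridians, and of pieces of edges. We require that the vertical piece be above the horizontal one at every corner and every crossing of the projection.

If the surface is ignored, the vertical pieces can be pushed up to~$C_1$ and the horizontal ones down to~$C_0$. This gives the union of the edges over the corners. For a fine staircase, it is the standard rectangular approximation of~$\Lambda$, which does not change the Legendrian types of the knots in question~\cite{repr}. We now move the staircase so that the surface does not obstruct this pushing.

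Let $b=[\theta_1;\theta_2]\times[\varphi_1;\varphi_2]$ be in~$\Pi$. For small~$\varepsilon$, consider the part of the complement of~$\widehat\Pi$ over $(\theta_1;\theta_2)\times[\varphi_1-\varepsilon;\varphi_2+\varepsilon]$ that lies directly above~$\widehat b$ or, over the two added bands, directly above~$C_0$. Call it~$U_b$. Any tile above~$\widehat b$ comes from a rectangle that crosses both horizontal sides of~$b$. Hence~$U_b$ is a product of its projection and an interval. The sets~$U_b$ are pairwise disjoint.

Since~$\widehat b$ rises to~$C_1$ at the vertical sides of~$b$, a horizontal piece that meets~$U_b$ is contained in it. Let~$\varphi_*$ be the longitude of the point of $Y\cap b$, or any new longitude in $(\varphi_1;\varphi_2)$ if there is no such point. In the product~$U_b$, apply an isotopy of the coordinate~$\varphi$ that fixes~$\varphi_*$ and $\varphi_1-\varepsilon$, $\varphi_2+\varepsilon$, and takes all the horizontal pieces into the two bands. Do this for every~$b$. The staircase remains a staircase and avoids~$\widehat Y$.

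Now no horizontal piece has a tile below it. The rule at the crossings still holds. Indeed, if a tile separates two crossing pieces, then the horizontal one is the lower. If none does, then the two pieces were moved by the same isotopy, and their crossing was present before.

Next do the symmetric operation, which moves the vertical pieces out of the regions directly below the tiles. It changes only~$\theta$. A tile below such a region crosses it from one vertical side to the other, so horizontal pieces do not acquire tiles below them. After this, no vertical piece has a tile above it, and the staircase can be pushed to the axes in the complement of $\widehat\Pi\cup\widehat Y$.

It remains to compare the rectangular knots defined by the initial and the final staircase. Two consecutive corners never collide during the isotopy, so $n_0$ and~$n_1$ are unchanged. The isotopy goes through staircases, so it carries along the shift by $(\varepsilon,-\varepsilon)$, and~$\tb_-$ is unchanged. These numbers determine all the~$\slk^i_\pm$.
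\end{proof}

We also need the theorem of Fuchs and Tabachnikov~\cite{ft,dg} in the following relative form. \emph{Suppose that two finite systems of disjoint Legendrian arcs in a contact $3$-manifold are smoothly isotopic by an isotopy fixed near the ends. Then, after suitable stabilizations of the arcs, they are Legendrian isotopic by an isotopy fixed near the ends.} The theorem is usually stated for knots. The proof in~\cite{ft} realizes Reidemeister moves by local changes of stabilized fronts, so it applies to arcs with fixed ends in a Darboux ball, and any isotopy splits into isotopies supported in such balls.

In the rest of this section, $L^\pm$ are as in Proposition~\ref{thread-prop}. The arcs of a threading between successive tails are called \emph{free}.

\begin{lemm}\label{strips-lem}
There are rectangular threadings~$B^+$ and~$B^-$ with the same tails as~$L^\pm$ and isotopic to them, such that $\slk^i_\pm(B_i^\pm)=-1$ and the following holds. The corresponding free arcs of~$B^+$ and~$B^-$ cobound disjoint embedded discs, which miss~$F'$ and meet the tails only at the ends of the arcs.
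\end{lemm}

\begin{proof}
By Lemma~\ref{slide-lem}, with~$Y$ the set of vertices of the tails, we can replace~$L^-$ by a rectangular threading~$B^-$ with $\slk^i_-(B^-_i)=-1$. Let~$\beta$ and~$\lambda$ be the systems of free arcs of~$B^-$ and~$L^+$, respectively. Both are $\xi_+$-Legendrian, and they are isotopic in the complement~$M$ of~$F'$ and the tails.

Take a $\xi_+$-Legendrian push-off~$\lambda^*$ of~$\lambda$ with the same ends, so that the corresponding arcs cobound thin discs. After turning both systems near the ends, we may assume that~$\lambda^*$ and~$\beta$ agree there. Stabilize~$\lambda^*$ by tiny zigzags, and stabilize~$\beta$ by small type~II moves, which do not change the $\xi_-$-type of~$B^-$. By the Fuchs--Tabachnikov theorem, we can achieve that~$\lambda^*$ is $\xi_+$-Legendrian isotopic in~$M$ to a Legendrian smoothing~$\beta'$ of the corners of~$\beta$. Extend this isotopy to a compactly supported contact isotopy of~$M$, and apply it to~$\lambda$ and the thin discs. Now~$\lambda$ and~$\beta'$ cobound disjoint discs, and the Legendrian type of~$L^+$ is unchanged.

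Near a corner of~$\beta$ there are contact coordinates in which~$\beta'$ is the zero section of~$J^1(\mathbb R)$, and~$\beta$ is the $1$-jet of a function with small support. The fibrewise dilation, with its Hamiltonian cut off, fixes~$\beta'$ and expels~$\lambda$ from a box containing $\beta\setminus\beta'$. So we may replace~$\beta'$ by~$\beta$ in the boundaries of the discs. Finally, apply Lemma~\ref{slide-lem} to~$\lambda$, with~$Y$ the set of vertices of~$B^-$, and carry the discs along. This gives~$B^+$.
\end{proof}

\begin{lemm}\label{discs-lem}
In Lemma~\ref{strips-lem} one can achieve in addition, after moving the tails and rescaling~$\Pi'$, that the discs are unions of tiles. Their rectangles are compatible with each other and with those of~$\Pi'$, and contain no vertices of the tails.
\end{lemm}

\begin{proof}
\emph{Step 1}: Normalize the discs near their boundaries.

Let~$A$ be one of the discs. At each node of~$\partial A$, choose one of the two sectors bounded by the edges of~$\partial A$ in the plane orthogonal to the axis. At the two ends of the free arcs, choose the sector that does not contain the edge of the tail. Near these two points we can make~$A$ coincide with the chosen sectors, because a sphere with one point removed is simply connected.

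The sectors single out a quadrant at each vertex of~$\partial A$, and hence a germ of a tile along each edge. This germ is tangent to~$\xi_+$ or to~$\xi_-$ along the edge~\cite{repr}. Together the germs and the sectors form a collar of~$\partial A$.

Let~$\alpha$ be one of the two free arcs in~$\partial A$. Suppose that it has~$m$ edges, along~$k$ of which the collar is tangent to~$\xi_-$. Then the collar makes~$k$ half-turns along~$\alpha$ relative to~$\xi_+$. Changing the sector at an inner node switches the structure on both adjacent edges, so~$k$ can be any number in $[0;m]$ of a fixed parity. The number~$k_0$ of half-turns made by~$A$ has the same parity.

A type~II stabilization of~$\alpha$ increases both~$m$ and~$k_0$ by two, and a type~I stabilization increases only~$m$. If $\alpha\subset B_i^\pm$, we use the stabilizations that preserve $\slk^i_+$ and~$\slk^i_-$. After enough of them we have $0\leqslant k_0\leqslant m$. So the discs can be isotoped to contain collars of the above form.

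\smallskip\noindent\emph{Step 2}: Make the discs rectangular.

Put the interiors of the discs in general position with respect to~$C_0$ and the pages. In the proof of~\cite[Proposition~5]{repr}, the intersections of a surface with all pages are made simply connected by finger moves; see also~\cite{ik} and~\cite[Definition~6.1]{moves}. A finger move pushes the surface to~$C_0$ along an arc in a page, for~$\theta$ in a short interval. Each page meets $F'\cup B^+\cup B^-$ in a disjoint union of trees with all their ends on~$C_0$. So every complementary region in the page is adjacent to an arc of~$C_0$, and the fingers can be chosen to avoid $F'\cup B^+\cup B^-$. Thus we may assume that the discs meet all pages in simply connected sets.

By the proof of~\cite[Proposition~4.2]{moves}, an isotopy preserving the pages now turns the union of~$F'$ and the discs into a union of tiles. It is specified by choosing, for each~$\theta$, the region of the page that is to contain the point of~$C_1$. At a saddle this region must be adjacent to the saddle, and between saddles it may follow any path in the tree of regions, provided that every region is visited at some time. We keep the old position of~$C_1$ near the pages that contain edges of~$F'$ or~$B^\pm$. Then the threadings are not changed.

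Between two successive pages of this kind, the point of~$C_1$ makes a closed walk in the tree of regions cut out by~$F'$ alone. Therefore~$\Pi'$ is changed by a sequence of bubble creations. None of the middle rectangles in~\eqref{bubble-eq} contains a vertex of a tail.

\smallskip\noindent\emph{Step 3}: Restore the diagram~$\Pi'$.

We remove the bubbles in the reverse order. Of the three rectangles of the last bubble, at most one contains a vertex of a tail, and it is not the middle one. So the middle rectangle forms a wrinkle with one of the other two. Contract it, with~$\mathscr R$ and~$V$ including all the rectangles and vertices present. No meridian of the surface lies strictly between the vertical sides of the middle rectangle, so the contraction does not permute the levels of the surface. Up to rescaling, it undoes the bubble creation. By Lemma~\ref{contr-lem}, the discs remain rectangular and the threadings keep their Legendrian types.
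\end{proof}

\section{Shrinking the discs}\label{shrink-sec}

\begin{prop}\label{shrink-prop}
There is a sequence of exchange moves and rescalings from~$\Pi'$ to a diagram~$\Pi''$ that has a rectangular threading~$B$ with $n_0(B_0)=n_1(B_1)=1$. This threading is isotopic to the image of~$L^+$.
\end{prop}

\begin{proof}
We consider the following slightly more general situation than that of Lemma~\ref{discs-lem}. Two rectangular threadings~$B^\pm$ with common tails coincide outside finitely many pairs of paths $\alpha^+\subset B^+$, $\alpha^-\subset B^-$. The paths of each pair have common ends and bound a disc made of tiles, which we call a \emph{bead}. A bead meets the other beads and the rest of the threadings only at these two ends, and it misses the surface. All rectangles are compatible, and a vertex of~$B^\pm$ lies in a rectangle of a bead only as a vertex of that rectangle.

We show that the number of tiles in the beads can be decreased, applying only exchange moves and rescalings to the diagram of the surface, and not decreasing the numbers $\slk^i_\pm(B^\pm_i)$. When no tiles remain, we have $B^+=B^-=B$. Then Proposition~\ref{knots-prop}(i) gives $-2n_i(B_i)\geqslant-2$, as required.

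Let~$D$ be a bead bounded by paths~$\alpha$ and~$\alpha'$, named in either order. We use four operations. In the first two, $x$ is an inner node of~$\alpha$ that belongs to only one tile~$t$ of~$D$, and~$y$ is the opposite node of~$t$.
\begin{enumerate}
\item[(A)] If $y\notin\alpha$, push~$\alpha$ across~$t$. This is an exchange move of the threading.
\item[(B)] If three edges of~$t$ lie on~$\alpha$, push~$\alpha$ across~$t$. This is a destabilization.
\end{enumerate}
In the other two, an interior node of~$D$ belongs to exactly two tiles. These form a wrinkle. Its boundary is a cycle $acbd$, where~$a$ and~$b$ are the nodes that the contraction merges.
\begin{enumerate}
\item[(C)] If neither of the paths contains both~$a$ and~$b$, contract the wrinkle. Both threadings keep their Legendrian types.
\item[(D)] Suppose that~$\alpha$ contains the path $acb$, and that~$\alpha'$ either misses one of $a,b$ or consists of two edges joining them. Contract the wrinkle. Just before~$a$ and~$b$ are merged, they are neighbours, so the merging removes a path of two edges between them by a destabilization. If this happens to both~$\alpha$ and~$\alpha'$, discard the rest of~$D$.
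\end{enumerate}
After each operation the two paths are simple and do not cross, and the remaining tiles fill the discs between them. So we again have a system of beads. By Lemma~\ref{contr-lem}, the diagram of the surface undergoes only exchange moves, and the isotopy class of~$B^+$ is carried along. It remains to show that one of the operations always applies.

Call a path~$\gamma$ of one or two edges in~$D$ a \emph{shortcut} for~$\alpha$ if it meets~$\alpha$ exactly in its ends. Together with a part of~$\alpha$, it bounds a disc $D_\gamma\subset D$. Let~$\alpha$ be at least as long as~$\alpha'$. If~$\alpha$ has shortcuts, choose one with the fewest tiles in~$D_\gamma$, and put $D_0=D_\gamma$. If it has none, then both paths have more than two edges, since otherwise~$\alpha'$ would be a shortcut. In this case interchange the names of the paths and do the same. If neither path has shortcuts, put $D_0=D$. The lengths of the paths have the same parity, so in all cases, if~$\alpha$ has two edges, then so does~$\alpha'$.

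Call \emph{special} the nodes of~$\gamma$, or the two ends of the bead if there are no shortcuts. There are at most three special nodes. Let~$k(x)$ be the number of tiles of~$D_0$ at a node~$x$. Euler's formula gives
$$\sum_{x\in D_0\setminus\partial D_0}(4-k(x))+\sum_{x\in\partial D_0}(2-k(x))=4.$$
Since~$k(x)$ is even at interior nodes, one of the following two cases occurs.

\smallskip\noindent\emph{Case 1}: some non-special node $x\in\partial D_0$ has $k(x)=1$.

We may assume that $x\in\alpha$, renaming the paths if there are no shortcuts. Then~$x$ belongs to only one tile~$t$ of~$D$. If the opposite node~$y$ is not on~$\alpha$, then~(A) applies. Otherwise~$y$ lies on $\alpha\cap\partial D_0$, on one side of~$x$. Consider the edge of~$t$ that joins~$y$ to the neighbour of~$x$ on that side. If it were not on~$\alpha$, it would be a shortcut cutting off a disc in~$D_0$ that does not contain~$t$. This contradicts the choice of~$D_0$, so~(B) applies.

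\smallskip\noindent\emph{Case 2}: some interior node of~$D_0$ belongs to exactly two tiles.

If~(C) does not apply, one of the paths contains both~$a$ and~$b$. We may assume that~$\alpha$ does. If there are no shortcuts, this is a matter of naming. Otherwise~$\alpha'$ meets~$D_0$ only in~$\gamma$, and two nodes of~$\gamma$ on the same axis are its ends, which lie on~$\alpha$.

One of the paths $acb$ and $adb$, say the first, separates the wrinkle from the part of~$\alpha$ between~$a$ and~$b$. If $acb$ were not equal to this part, then $acb$ or one of its edges would be a shortcut cutting off a smaller disc than~$D_0$. So $acb\subset\alpha$. If~$\alpha'$ also contains~$a$ and~$b$, then these are the ends of the bead. In that case~$\alpha$ has two edges, and hence so does~$\alpha'$. Thus~(D) applies.
\end{proof}

\section{Proof of the main result}\label{proof-sec}

One more lemma is needed to identify the morphism.

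\begin{lemm}\label{twist-lem}
Let~$\Pi$ be a closed diagram, and let~$g$ be a homeomorphism of~$\mathbb S^3$ that is the identity on $F=\widehat\Pi$ and on~$C_0$. Then~$[g]$ is a composition of exchange moves and rescalings.
\end{lemm}

\begin{proof}
We may assume that~$g$ is the identity near~$F$, and that on a thin tube around~$C_0$ it changes only~$\theta$. The infinite cyclic cover of the exterior of the tube is $D^2\times\mathbb R$. A lift of~$g$ preserves every vertical line on its boundary. Over each component~$F_a$ of~$F$ it acts as the translation by some number~$m_a$ of full turns.

Suppose first that all the~$m_a$ are equal. Then~$g$ does not twist the tube along any arc of $C_0\setminus F$, so we may assume that it is the identity near $F\cup C_0$. The complement of a neighbourhood of $F\cup C_0$ is a union of handlebodies, because finitely many pages cut it into balls. A homeomorphism of a handlebody that is the identity on the boundary is isotopic to the identity relative to the boundary. So~$[g]$ is trivial.

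In general, we claim that $m_a=m_b$ whenever the sets $F_a\cap C_0$ and $F_b\cap C_0$ interleave on~$C_0$. Since~$F_a$ and~$F_b$ are connected, there are arcs $l_a\subset F_a$ and $l_b\subset F_b$, lying in pages, whose ends on~$C_0$ interleave. Lift them to $D^2\times\mathbb R$. Extend the first downwards and the second upwards along the vertical lines through their ends. The linking number of the resulting curves is zero if the first lift is lower than the second, and is~$\pm1$ otherwise. The lift of~$g$ preserves this number for every choice of the lifts of the arcs, which forces $m_a=m_b$.

Call an arc $[u;v]\subset C_0$ \emph{separating} if its ends are not on~$F$, and each set $F_a\cap C_0$ lies either in it or in its complement. Group the components into the classes generated by interleaving. The function $a\mapsto m_a$ is constant on each class, and distinct classes do not interleave. By induction on their nesting, this function is an integer combination of a constant and of the indicator functions of separating arcs. So it suffices to realize each indicator function, up to sign and a constant, by vertical exchange moves and rescalings that return every tile to itself.

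Let $[u;v]$ be separating, with components on both sides. On each meridian of~$\Pi$, the vertices lie either all in $[u;v]$ or all in $[v;u]$. Insert a new meridian wherever the first kind of meridians changes to the second or back. Over each resulting interval of~$\theta$, put the rectangle with $\varphi$-range $[u;v]$ or $[v;u]$ that contains no vertices of~$\Pi$.

The vertices of the new rectangles lie in no rectangle of~$\Pi$. Indeed, a rectangle of~$\Pi$ that contained one of them would have a $\varphi$-range covering the whole arc of the other kind, and so would contain the vertices of a neighbouring meridian. Thus the new rectangles form a sphere compatible with~$\Pi$.

Contract vertical wrinkles of this sphere until two tiles remain. The diagram~$\Pi$ undergoes vertical exchange moves, after which its meridians form one block of each kind. Exchange the two blocks, rescale back, and undo the preceding exchange moves. This returns every tile to itself, by an isotopy fixed on~$C_0$ in which one group of components makes one full turn relative to the other.
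\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theo}]
Suppose that~(i) holds. Contract wrinkles in~$\Pi$ and~$\Pi'$ until the diagrams are reduced. By Lemma~\ref{contr-lem} this gives the first and the third part of the required decomposition. By Proposition~\ref{known-prop}, the remaining morphism is still convex for both structures. So we may assume that~$\Pi$ and~$\Pi'$ are reduced, and must decompose~$\chi$ into exchange moves and rescalings.

Take~$g$ from Proposition~\ref{thread-prop}, and then~$\Pi''$ and~$B$ from Proposition~\ref{shrink-prop}. Compose~$g$ with the homeomorphisms of the moves from~$\Pi'$ to~$\Pi''$. We get a homeomorphism $g':(\mathbb S^3,\widehat\Pi)\to(\mathbb S^3,\widehat\Pi'')$ that respects the tilings, such that the threadings $g'(C_0\cup C_1)$ and~$B$ are isotopic.

Since $n_0(B_0)=1$, the spans of~$B_0$ cover the circle exactly once. Each node of~$\widehat\Pi''$ on~$C_0$ lies in the span of its own tail. So these nodes follow on~$C_0$ in the order in which~$B_0$ visits their tails, and this is the order of the corresponding nodes of~$\widehat\Pi$. The same holds on~$C_1$, because $n_1(B_1)=1$. As~$g'$ respects the tilings, a rescaling takes every rectangle of~$\Pi''$ to the corresponding rectangle of~$\Pi$. We may therefore assume that $\Pi''=\Pi$ and that~$g'$ is the identity on~$\widehat\Pi$.

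Each span of~$B_0$, together with the two edges that define it, bounds a triangle in a page. The span of the tail at~$x$ contains no node of the surface other than~$x$, and the other spans contain none. Hence the triangle of the tail at~$x$ meets the surface in a single arc of~$O_x$ ending at~$x$, and the other triangles miss the surface. Pushing~$B_0$ across all the triangles takes it to~$C_0$.

Thus~$g'(C_0)$ is isotopic to~$C_0$ through knots transverse to the surface, with each crossing point staying in its set~$O_x$. These sets are contractible and disjoint, so the crossing points trace a trivial braid on the surface. It follows that~$[g']$ has a representative that is the identity on~$\widehat\Pi$ and on~$C_0$. By Lemma~\ref{twist-lem}, $[g']$ is a composition of exchange moves and rescalings, and hence so is~$\chi$.
\end{proof}

\end{document}
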